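\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{{\it Example}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\it Remark}}

\DeclareMathOperator{\dess}{{\mathsf{Des}}}
\DeclareMathOperator{\dzii}{{\mathsf{Chi}}}
\DeclareMathOperator{\paa}{{\mathsf{par}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\newcommand{\lambdab}{{\boldsymbol\lambda}}
\newcommand{\slam}{S_{\boldsymbol\lambda}}
\newcommand{\cfw}{C_{\phi,w}}
\newcommand{\mphi}{M_{\hat\varphi}}
\newcommand{\multi}{\mathcal M(\lambdab)}
\newcommand{\tcal}{\mathscr T}
\newcommand{\ww}{\mathscr W}
\newcommand{\pp}{\mathscr P}
\newcommand{\xx}{\mathcal X}
\newcommand{\hh}{\mathcal H}
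\newcommand{\kk}{\mathcal K}
\newcommand{\bsb}{\mathbf B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}

\title[Power bounded weighted composition operators]{Power bounded weighted composition operators. Similarity to contractions, dilations and multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the similarity problem of Sz.-Nagy for weighted composition operators in $L^2$-spaces, and in particular for weighted shifts on directed trees: if the powers of such an operator are bounded by $K$, then it is similar to a contraction, with similarity constant at most $15K^3$. In general the similarity cannot be diagonal. We derive this from a dilation theorem for power bounded disjointness preserving operators on $L^p$-spaces, $1<p<\infty$. As a consequence, we determine all weighted shifts on rooted directed trees whose multiplier algebra is the algebra of bounded analytic functions on the spectral disc. We also obtain a transference principle for the operators in question.
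\end{abstract}
\maketitle

\section{Introduction}
Sz.-Nagy asked in \cite{nagy} whether every power bounded operator on a Hilbert space is similar to a contraction. Foguel \cite{fog} showed that it need not be, and his operator is not even polynomially bounded (see \cite{leb}). Pisier \cite{pis} proved that polynomial boundedness does not suffice either. We study the problem for weighted composition operators $f\mapsto w\cdot(f\circ\phi)$ in $L^2$-spaces (see \cite{bjjs}). This class contains the Koopman operators of non-singular transformations and the weighted shifts on directed trees (see \cite{jjs}).

For classical weighted shifts the answer is positive, and the similarity is a diagonal operator (see \cite{shi}). Petrovi\'c \cite{pet} gave a positive answer for operator-weighted shifts with commuting normal weights, and centered operators were studied further in this context by Paulsen, Pearcy and Petrovi\'c \cite{ppp}. These are the closest earlier results known to us. They do not reach the general case, because a weighted composition operator with a non-injective symbol is centered only under restrictive conditions (see \cite{bud}).

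The same difficulty appears in the theory of multiplier algebras. Budzy\'nski, Dymek and Ptak attached to a weighted shift $\slam$ on a rooted directed tree an algebra $\multi$ of power series, and asked in \cite[Problem 4.9]{bdp} whether it contains every bounded analytic function on the open disc whose radius is the spectral radius $r(\slam)$. It does if $\|\slam\|=r(\slam)$. In \cite{bdpp}, Budzy\'nski, Dymek, P{\l}aneta and Ptak identified $\multi$ with the weakly closed algebra generated by $\slam$, and gave an example in which the answer is negative. This left open the question of which shifts have the property.

We prove that \emph{every power bounded weighted composition operator in an $L^2$-space is similar to a contraction}, with no assumption on the measure, the symbol or the weight (see Theorem \ref{similar} and Corollary \ref{wco}). The similarity constant is at most $15K^3$, where $K$ is the supremum of the norms of the powers. The class cannot be enlarged to sums of two such operators, since Foguel's operator is a sum of this kind (see \cite{hal}). For shifts on trees, we deduce that the question from \cite{bdp} has a positive answer exactly when $\|\slam^n\|=O(r(\slam)^n)$, a condition that can be read off from the weights (see Theorem \ref{multipliers}). In contrast with the classical case, a diagonal similarity need not exist, and the similarity constant is not $O(K)$ (see Examples \ref{comb} and \ref{log}).

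Behind these results is a dilation theorem: every power bounded disjointness preserving operator on an $L^p$-space, $1<p<\infty$, satisfies $T^j=QU^jJ$, where $U$ is an invertible isometry of another $L^p$-space (see Theorem \ref{dilation}). For contractions such dilations are due to Peller and Kan, and Kan also treated the ergodic theory of power bounded operators whose adjoints preserve disjointness too (see \cite{kan} and the account in \cite{hrw}). In the last section we transfer convolution inequalities from $\ell^p(\Z)$ to $T$ with no assumption on the adjoint (see Theorem \ref{transference}).

The core of the paper is a factorization theorem on finite forests (see Theorem \ref{factor}). We write the weight of a forest as a combination of directed segments which are as long as possible. We then measure the value of a function on a segment relative to its mean over the segments passing through the preceding vertex. This change of coordinates commutes with the shift, and it turns out to be an isomorphism with bounds independent of the forest. The other tools are standard: Doob's maximal inequality, averaging over time as in \cite{cw}, ultraproducts of dilations as in \cite{fg}, and a renorming as in \cite{hol}.

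\section{Preliminaries}
We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\Dbb_r=\{z\in\C\colon|z|<r\}$. All spaces are complex, $\bsb(\xx)$ is the algebra of bounded operators on $\xx$, and $p'=p/(p-1)$. The symbol $c_p$ stands for a constant which depends only on $p$ and may change from line to line. An operator between function spaces is \emph{positive} if it preserves non-negativity of functions. An operator $T$ is \emph{power bounded} if $\sup_{n\in\N_0}\|T^n\|<\infty$, and \emph{polynomially bounded} if $\|a(T)\|\Le c\sup_{\Dbb_1}|a|$ for some $c$ and all polynomials $a$.

Let $(X,\mathscr A,\mu)$ be a $\sigma$-finite measure space, and let $\phi\colon X\to X$ and $w\colon X\to\C$ be measurable. Suppose that $w$ vanishes a.e.\ on $\phi^{-1}(\varDelta)$ whenever $\mu(\varDelta)=0$. The \emph{weighted composition operator} in $L^2(\mu)$ is given by $\cfw f=w\cdot(f\circ\phi)$. We consider bounded operators only. Then $\cfw^nf=w_n\cdot(f\circ\phi^n)$, where $w_n=\prod_{j=0}^{n-1}w\circ\phi^j$.

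For a directed tree $\tcal=(V,E)$ we use the notation of \cite{jjs,bdpp}. Thus $\paa(v)$ is the parent of $v$, $\dzii^{\langle n\rangle}(u)=\{v\colon\paa^n(v)=u\}$, and $\dess(u)=\bigcup_{n\in\N_0}\dzii^{\langle n\rangle}(u)$; note that $u\in\dess(u)$. The \emph{weighted shift} on $\tcal$ with weights $\lambdab=\{\lambda_v\}$ acts on $\ell^2(V)$ by $(\slam f)(v)=\lambda_vf(\paa(v))$, the value at the root being $0$. For $v\in\dzii^{\langle n\rangle}(u)$ let $\lambda_{u|v}=\prod_{j=0}^{n-1}\lambda_{\paa^j(v)}$. The vectors $\slam^ne_u$, $u\in V$, have disjoint supports, and so
\begin{align}\label{powers}
\|\slam^n\|^2=\sup_{u\in V}\sum_{v\in\dzii^{\langle n\rangle}(u)}|\lambda_{u|v}|^2,\quad n\in\N_0.
\end{align}

We shall treat two settings at once.
\begin{itemize}
\item[(L)] $1<p<\infty$ and $\xx=L^p(\mu)$ for an arbitrary measure $\mu$. Vectors $f,g\in\xx$ are \emph{disjoint} if $fg=0$ a.e., and $\pp$ is the set of operators of multiplication by characteristic functions.
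\item[(H)] $p=2$, $\xx$ is a Hilbert space, and $\ww$ is a commutative von Neumann algebra on $\xx$ containing $I$. Vectors $f,g\in\xx$ are \emph{disjoint} if $\langle Wf,g\rangle=0$ for all $W\in\ww$, and $\pp$ is the set of orthogonal projections in $\ww$.
\end{itemize}
An operator $T\in\bsb(\xx)$ \emph{preserves disjointness} if $Tf$ and $Tg$ are disjoint whenever $f$ and $g$ are. In the setting (L) such operators are also called Lamperti operators; all weighted composition operators and all weighted shifts on directed trees are among them. In the setting (H), $T$ preserves disjointness whenever $T^*\ww T\subseteq\ww$.

\begin{lem}\label{disjoint}
Assume (L) or (H). Let $g_1,\ldots,g_k\in\xx$, $k\in\N_0$, be pairwise disjoint. Then the following assertions hold$:$
\begin{enumerate}
\item[(i)] $\|\sum_jc_jg_j\|^p=\sum_j|c_j|^p\|g_j\|^p$ for all scalars $c_j$, and the linear span of the $g_j$'s is the range of a contractive projection,
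\item[(ii)] for every finite $F\subseteq\xx$ and every $\varepsilon>0$ there are $g_{k+1},\ldots,g_l\in\xx$ and $P_1,\ldots,P_s\in\pp$ such that $\sum_iP_i=I$, the vectors $P_ig_j$, $i\Le s$, $j\Le l$, are pairwise disjoint, and each $f\in F$ lies within $\varepsilon$ of their linear span.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The formula is clear. In the setting (H) take the orthogonal projection. In the setting (L) discard the zero vectors and take
\begin{align*}
f\longmapsto\sum_j\|g_j\|^{-p}\Big(\int_{\{g_j\neq0\}}f\,\overline{g_j}\,|g_j|^{p-2}\D\mu\Big)g_j,
\end{align*}
which is contractive by H\"older's inequality.

(ii) Let $[g]$ be the closed linear span of $\{Pg\colon P\in\pp\}$. In the setting (L) it consists of the functions in $\xx$ vanishing off $\{g\neq0\}$. In the setting (H) it is the closure of $\ww g$. In both cases, each $f\in\xx$ can be written as $f'+\sum_jf_j$, where $f_j\in[g_j]$ and $f'$ is disjoint from every $g_j$. Adjoin $f'$ to the family, and repeat this for all members of $F$ in turn. We get pairwise disjoint $g_1,\ldots,g_l$ with $F\subseteq[g_1]+\ldots+[g_l]$. Approximating the members of $F$ within $\varepsilon$ involves finitely many elements of $\pp$. Let $P_1,\ldots,P_s$ be the atoms of the Boolean algebra which they generate.
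\end{proof}

We also need a variant of Doob's maximal inequality.

\begin{lem}\label{doob}
Let $Y$ be a finite set with a measure $\nu$ which is positive and finite on every point, and let $L\Ge1$. Let $\{Z_u\}$ be a finite family of non-empty subsets of $Y$, any two of which are nested or disjoint. Suppose that $Z'_u\subseteq Z_u$ and $\nu(Z_u)\Le L\,\nu(Z'_u)$ for all $u$. For $g\colon Y\to\C$ put
\begin{align*}
g^*(\omega)=\max\Big\{\frac1{\nu(Z'_u)}\int_{Z'_u}|g|\D\nu\colon u\text{ satisfies }\omega\in Z_u\Big\},\quad\omega\in Y,
\end{align*}
with $\max\emptyset=0$. Then $\|g^*\|_p\Le p'L^{1/p}\|g\|_p$ for $1<p<\infty$.
\end{lem}
\begin{proof}
For $t>0$, the set $\{g^*>t\}$ is a disjoint union of sets $Z_u$ for which the mean of $|g|$ over $Z'_u$ exceeds $t$. For each of them, $\int_{Z'_u}(|g|-t/p')_+\D\nu\Ge\frac tp\,\nu(Z'_u)$. Hence $\nu(\{g^*>t\})\Le\frac{Lp}t\int(|g|-t/p')_+\D\nu$, and
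\begin{align*}
\|g^*\|_p^p\Le Lp^2\int\!\!\int_0^\infty t^{p-2}(|g|-t/p')_+\D t\D\nu=L(p')^p\|g\|_p^p.
\end{align*}
\end{proof}

\section{Factorization on finite forests}\label{forests}
In this section we show that the powers of a power bounded shift on a finite forest factor through a single $L^p$-space, with bounds that do not depend on the forest.

A \emph{layered forest} is a finite set $V=V_0\sqcup\ldots\sqcup V_N$ with a partial function $\paa$ which maps a subset of $V_n$ into $V_{n-1}$ for $n=1,\ldots,N$. Vertices without a parent may occur in any layer. We write $|v|=n$ for $v\in V_n$ and define $\dess(u)$ as before. Throughout the section we use the following assumption:
\begin{align}\label{stand}\tag{$\star$}
\begin{minipage}{72ex}
$V=V_0\sqcup\ldots\sqcup V_N$ is a layered forest, $\beta\colon V\to(0,\infty)$, $C\Ge1$, and $\sum_{v\in\dess(u)\cap V_n}\beta(v)\Le C\beta(u)$ for all $u\in V$ and $|u|\Le n\Le N$.
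\end{minipage}
\end{align}
Fix $1<p<\infty$. Let $E_n$ be the space of functions on $V_n$ with the norm $\big(\sum_{v\in V_n}|f(v)|^p\beta(v)\big)^{1/p}$. For $n\Le m$ define $S_{m,n}\colon E_n\to E_m$ by
\begin{align*}
(S_{m,n}f)(v)=\begin{cases}f(\paa^{m-n}(v))&\text{if }\paa^{m-n}(v)\text{ is defined},\\0&\text{otherwise}.\end{cases}
\end{align*}

A \emph{segment} is a set of the form $[b,d]=\{v\in\dess(b)\colon d\in\dess(v)\}$, where $d\in\dess(b)$. If $b$ has a parent, we call $\paa(b)$ the \emph{anchor} of $[b,d]$. The first lemma decomposes $\beta$ into segments in such a way that none of them outlasts a segment passing through its anchor.

\begin{lem}\label{segments}
Assume that \eqref{stand} holds. There are a set $\varOmega$ of segments and a measure $\nu$ on $\varOmega$, positive on every point, such that the sets $\varOmega_v=\{\omega\in\varOmega\colon v\in\omega\}$ satisfy the following conditions$:$
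\begin{enumerate}
\item[(i)] $\nu(\varOmega_v)=\beta(v)$ for every $v\in V$,
\item[(ii)] if $[b,d]\in\varOmega$ has anchor $u$ and $[b',d']\in\varOmega_u$, then $|d'|\Ge|d|$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the non-negative functions $\nu$ on the set of all segments such that $\sum_\omega\nu(\omega)\chi_\omega=\beta$. They form a compact set, which is non-empty because singletons are segments. Choose $\nu$ in this set maximizing $\sum_\omega\nu(\omega)\card(\omega)^2$, and let $\varOmega=\{\omega\colon\nu(\omega)>0\}$. Then (i) holds.

Suppose that (ii) fails for $\omega=[b,d]$ and $\omega'=[b',d']$. The set $\sigma=[b',u]\cup\omega=[b',d]$ is a segment, the set $\tau=\omega'\setminus[b',u]$ is a segment or empty, and $\chi_\omega+\chi_{\omega'}=\chi_\sigma+\chi_\tau$. Put $s=\card([b',u])$, $x=\card(\omega)=|d|-|u|$ and $y=\card(\tau)=|d'|-|u|$. Since $s\Ge1$ and $y<x$, we have
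\begin{align*}
\card(\sigma)^2+\card(\tau)^2-\card(\omega)^2-\card(\omega')^2=(s+x)^2+y^2-x^2-(s+y)^2=2s(x-y)>0.
\end{align*}
Decrease $\nu(\omega)$ and $\nu(\omega')$ by their minimum, and increase $\nu(\sigma)$ and (if $\tau\neq\emptyset$) $\nu(\tau)$ by the same amount. This contradicts the maximality.
\end{proof}

From now on $(\varOmega,\nu)$ is as in Lemma \ref{segments}. Let $Y_n=\bigsqcup_{v\in V_n}\varOmega_v$ be the set of members of $\varOmega$ which meet $V_n$. We identify $L^p(Y_n)$ with the space of functions in $L^p(\nu)$ vanishing off $Y_n$. Observe that
\begin{align}\label{alive}
\text{if $\omega\in Y_n$ has anchor $u$, then $\varOmega_u\subseteq Y_n$.}
\end{align}
Indeed, if $\omega=[b,d]$ and $[b',d']\in\varOmega_u$, then $|b'|<|b|\Le n\Le|d|\Le|d'|$. Hence we may define an operator $\varTheta_n$ on $L^p(Y_n)$ by
\begin{align*}
(\varTheta_ng)(\omega)=\begin{cases}\dfrac1{\beta(u)}\displaystyle\int_{\varOmega_u}g\D\nu&\text{if $\omega$ has anchor $u$},\\[1ex]0&\text{if $\omega$ has no anchor},\end{cases}\qquad\omega\in Y_n.
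\end{align*}
It is positive. It is also nilpotent, because the segments in $\varOmega_u$ begin in earlier layers than $\omega$ does. Therefore $I-\varTheta_n$ has the positive inverse $\sum_{k\Ge0}\varTheta_n^k$.

For $f\in E_n$ let $\iota_nf\in L^p(Y_n)$ be equal to $f(v)$ on $\varOmega_v$, $v\in V_n$. For $g\in L^p(Y_n)$ let $(\pi_ng)(v)$ be the mean of $g$ over $\varOmega_v$. By Lemma \ref{segments}\,(i), $\iota_n$ is an isometry, $\pi_n\colon L^p(Y_n)\to E_n$ is a positive contraction, and $\pi_n\iota_n=I$. We define $B_n\colon E_n\to L^p(\nu)$ and $A_n\colon L^p(\nu)\to E_n$ by
\begin{align}\label{AB}
B_nf=(I-\varTheta_n)\iota_nf,\qquad A_ng=\pi_n(I-\varTheta_n)^{-1}(\chi_{Y_n}g).
\end{align}

\begin{lem}\label{identity}
Assume that \eqref{stand} holds. Then $A_mB_n=S_{m,n}$ for $0\Le n\Le m\Le N$.
\end{lem}
\begin{proof}
Let $f\in E_n$ and $g=\iota_mS_{m,n}f$. Since $\pi_mg=S_{m,n}f$, it suffices to show that
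\begin{align}\label{coincide}
\big((I-\varTheta_m)g\big)(\omega)=(B_nf)(\omega),\quad\omega\in Y_m.
\end{align}
Note that $g=\iota_nf$ on $Y_m\cap Y_n$. If $\omega\in Y_m\cap Y_n$ has anchor $u$, then $\varOmega_u\subseteq Y_m\cap Y_n$ by \eqref{alive}. This gives \eqref{coincide} for all $\omega\in Y_m\cap Y_n$, whether or not they have an anchor.

Now let $\omega=[b,d]\in Y_m\setminus Y_n$. Then $|b|>n$ and $(B_nf)(\omega)=0$. If $b$ has no parent, then $g(\omega)=0=(\varTheta_mg)(\omega)$. Suppose that $\omega$ has anchor $u$, so that $n\Le|u|<m$. By \eqref{alive}, every segment in $\{\omega\}\cup\varOmega_u$ meets $V_m$, and it does so at a descendant of $u$. Hence $g$ takes the constant value $(S_{|u|,n}f)(u)$ on $\{\omega\}\cup\varOmega_u$. Thus $g(\omega)=(\varTheta_mg)(\omega)$, and \eqref{coincide} follows.
\end{proof}

It remains to estimate $I-\varTheta_n$ and its inverse. Fix $n$ and write $Y=Y_n$ and $\varTheta=\varTheta_n$. Let $V'$ be the set of anchors of members of $Y$. For $u\in V'$ put
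\begin{align*}
D_u=\{\omega\in Y\colon\omega\text{ has anchor }u\},\qquad Z_u=\bigsqcup_{v\in\dess(u)\cap V_n}\varOmega_v.
\end{align*}
The sets $D_u$ are pairwise disjoint. We have $Z_z\subseteq Z_u$ if $z\in\dess(u)$, and $Z_z\cap Z_u=\emptyset$ if neither vertex is a descendant of the other. A segment in $Z_u$ either passes through $u$ or has its anchor in $\dess(u)$. Together with \eqref{alive} and \eqref{stand}, this shows that for every $u\in V'$,
\begin{align}\label{structure}
\varOmega_u\subseteq Z_u,\qquad Z_u\setminus\varOmega_u=\bigsqcup_{z\in V'\cap\dess(u)}D_z,\qquad\nu(Z_u)\Le C\beta(u)=C\nu(\varOmega_u).
\end{align}

\begin{lem}\label{upper}
Assume that \eqref{stand} holds. Then $\|\varTheta^k\|_{L^q\to L^q}\Le q'C^{1/q}$ for all $k\in\N_0$ and $1<q<\infty$.
\end{lem}
\begin{proof}
We may assume that $k\Ge1$. Let $g\colon Y\to\C$. For $u\in V'$ let $m(u)$ be the largest of the means of $|g|$ over the sets $\varOmega_z$, where $z\in V'$ and $u\in\dess(z)$. The function $\varTheta^kg$ vanishes off $\bigcup_uD_u$. We claim that $|\varTheta^kg|\Le m(u)$ on $D_u$. This is clear for $k=1$. If a segment in $\varOmega_u$ has an anchor $z$, then $z\in V'$ and $u\in\dess(z)$, so that $m(z)\Le m(u)$. Hence the claim follows by induction on $k$.

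Since $D_u\subseteq Z_u\subseteq Z_z$ whenever $u\in\dess(z)$, the claim gives $|\varTheta^kg|\Le g^*$, where $g^*$ is the maximal function of Lemma \ref{doob} with $Z'_u=\varOmega_u$. By \eqref{structure}, that lemma applies with $L=C$.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{lower}
Assume that \eqref{stand} holds. Then $\|(I-\varTheta)^{-1}\|_{L^2\to L^2}\Le5C$.
\end{lem}
\begin{proof}
By positivity and duality, it suffices to show that $\|h\|_2\Le5C\|g\|_2$, where $g\Ge0$ and $h=(I-\varTheta^*)^{-1}g$. We have $h\Ge g$ and
\begin{align*}
h=g+\sum_{u\in V'}\alpha_u\chi_{\varOmega_u},\quad\text{where }\alpha_u=\frac1{\beta(u)}\int_{D_u}h\D\nu\Ge0.
\end{align*}
For $u\in V'$ consider the partial sum
\begin{align*}
h_u=g+\sum_{z\in V'\cap\dess(u)}\alpha_z\chi_{\varOmega_z}.
\end{align*}
All vertices of a segment in $Z_u\setminus\varOmega_u$ belong to $\dess(u)$. Thus $h_u=h$ on $Z_u\setminus\varOmega_u$. On the other hand, $\varOmega_z\subseteq Z_u$ for $z\in V'\cap\dess(u)$, so \eqref{structure} gives
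\begin{align*}
\int_{Z_u}h_u\D\nu=\int_{Z_u}g\D\nu+\sum_{z\in V'\cap\dess(u)}\int_{D_z}h\D\nu=\int_{Z_u}g\D\nu+\int_{Z_u\setminus\varOmega_u}h\D\nu.
\end{align*}
Subtracting the integral over $Z_u\setminus\varOmega_u$, we obtain
\begin{align}\label{conservation}
\int_{\varOmega_u}h_u\D\nu=\int_{Z_u}g\D\nu,\quad u\in V'.
\end{align}

Take $\omega\in Y$ and list the vertices of $\omega\cap V'$ as $u_1,\ldots,u_s$, with $|u_1|>\ldots>|u_s|$. Put $t_j=g(\omega)+\alpha_{u_1}+\ldots+\alpha_{u_j}$. Then $t_0=g(\omega)$, $t_s=h(\omega)$, and $t_j=h_{u_j}(\omega)$ for $j\Ge1$. Summing the inequalities $t_j^2-t_{j-1}^2\Le2\alpha_{u_j}t_j$, we get
\begin{align*}
h^2\Le g^2+2\sum_{u\in V'}\alpha_u\chi_{\varOmega_u}h_u\quad\text{on }Y.
\end{align*}
Let $g^*$ be the maximal function of Lemma \ref{doob} with $Z'_u=Z_u$ and $L=1$. By \eqref{structure}, $\beta(u)^{-1}\int_{Z_u}g\D\nu\Le Cg^*$ on $D_u$. Using \eqref{conservation} and the disjointness of the sets $D_u$, we see that
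\begin{align*}
\|h\|_2^2&\Le\|g\|_2^2+2\sum_{u\in V'}\Big(\frac1{\beta(u)}\int_{Z_u}g\D\nu\Big)\int_{D_u}h\D\nu\\
&\Le\|g\|_2^2+2C\int g^*h\D\nu\Le\|g\|_2\|h\|_2+4C\|g\|_2\|h\|_2.
\end{align*}
As $1+4C\Le5C$, the proof is complete.
\end{proof}

\begin{thm}\label{factor}
Suppose $V$, $\beta$ and $C$ satisfy \eqref{stand}, and $1<p<\infty$. Then there are a finite measure space $(\varOmega,\nu)$, operators $B_n\colon E_n\to L^p(\nu)$, and positive operators $A_m\colon L^p(\nu)\to E_m$ such that
\begin{align*}
S_{m,n}=A_mB_n,\qquad\|B_n\|\Le1+p'C^{1/p},\qquad\|A_m\|\Le c_pC^2,\qquad0\Le n\Le m\Le N.
\end{align*}
If $p=2$, then $\|A_m\|\Le5C$.
\end{thm}
\begin{proof}
Take the operators \eqref{AB}. In view of Lemmas \ref{identity}, \ref{upper} and \ref{lower}, we only have to bound $G=(I-\varTheta)^{-1}$ on $L^p(Y)$ for $p\neq2$. Let $\delta=1/(10C)$. By Lemma \ref{lower}, the operator
\begin{align*}
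\sum_{k\Ge0}(1-\delta)^{-k}\varTheta^k=(1-\delta)(I-\delta G)^{-1}G
\end{align*}
has norm at most $10C$ on $L^2(Y)$. All the summands are positive, so $\|\varTheta^k\|_{L^2\to L^2}\Le10C(1-\delta)^k$. Choose $q\in(1,\infty)$ and $\theta\in(0,1)$, depending only on $p$, such that $1/p=(1-\theta)/q+\theta/2$. Lemma \ref{upper} and the Riesz--Thorin theorem give
\begin{align*}
\|\varTheta^k\|_{L^p\to L^p}\Le10q'C(1-\delta)^{\theta k}\Le10q'C(1-\theta\delta)^k,\quad k\in\N_0.
\end{align*}
Summing over $k$, we get $\|G\|_{L^p\to L^p}\Le100q'C^2/\theta$.
\end{proof}

\section{Dilation and similarity}
We now pass from finite forests to general operators. The standing assumption here is the following:
\begin{align}\label{standT}\tag{$\dag$}
\begin{minipage}{72ex}
$\xx\neq\{0\}$ is as in (L) or (H), $T\in\bsb(\xx)$ preserves disjointness, and $K=\sup_{n\in\N_0}\|T^n\|<\infty$.
\end{minipage}
\end{align}
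For $C=K^p$, the product of the bounds for $\|A_m\|$ and $\|B_n\|$ in Theorem \ref{factor} is at most
\begin{align*}
\gamma=\begin{cases}15K^3&\text{if }p=2,\\c_pK^{2p+1}&\text{if }p\neq2.\end{cases}
\end{align*}

\begin{lem}\label{model}
Assume that \eqref{standT} holds. Let $F\subseteq\xx$ be finite, $N\in\N$ and $\varepsilon>0$. Then there are $V=V_0\sqcup\ldots\sqcup V_N$ and $\beta$ satisfying \eqref{stand} with $C=K^p$, isometries $\varPhi_n\colon E_n\to\xx$, and contractions $\varPsi_n\colon\xx\to E_n$ such that for $0\Le n\Le m\Le N$ the following conditions hold$:$
\begin{enumerate}
\item[(i)] $\varPhi_nf=\sum_{v\in V_n}f(v)h_v$ for some pairwise disjoint vectors $h_v$, $v\in V_n$,
\item[(ii)] $T^{m-n}\varPhi_n=\varPhi_mS_{m,n}$,
\item[(iii)] $\|f-\varPhi_n\varPsi_nf\|\Le2\varepsilon$ for every $f\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct the layers one after another, starting with $V_{-1}=\emptyset$. Suppose that $\{h_u\}_{u\in V_{n-1}}$ is a finite family of pairwise disjoint vectors. The vectors $Th_u$ are pairwise disjoint too, and we apply Lemma \ref{disjoint}\,(ii) to them. Let $\{h_v\}_{v\in V_n}$ be the non-zero vectors among the resulting $P_ig_j$. If $h_v=P_iTh_u$, we put $\paa(v)=u$. If $h_v$ comes from one of the adjoined vectors, then $v$ has no parent. Since $\sum_iP_i=I$, the vector $Th_u$ is the sum of $h_v$ over the children $v$ of $u$. Iterating, we get
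\begin{align}\label{iterate}
T^{m-|u|}h_u=\sum_{v\in\dess(u)\cap V_m}h_v,\quad u\in V,\ |u|\Le m\Le N.
\end{align}
Put $\beta(v)=\|h_v\|^p$. By Lemma \ref{disjoint}\,(i), the map $\varPhi_n$ defined in (i) is an isometry, and \eqref{iterate} implies both \eqref{stand} with $C=K^p$ and (ii). Let $\varPsi_n$ be a contractive projection onto the range of $\varPhi_n$ followed by $\varPhi_n^{-1}$. Each $f\in F$ lies within $\varepsilon$ of this range, which gives (iii).
\end{proof}

Consider the pairs $i=(F,N)$, where $F\subseteq\xx$ is finite and $N\in\N$, directed by inclusion in $F$ and by size in $N$. For each $i$ apply Lemma \ref{model} with $\varepsilon=1/N$, and then Theorem \ref{factor}. Let $\kk_i=\ell^p(\Z;L^p(\nu))$ and let $U_i$ be the shift $(U_ik)_m=k_{m-1}$ on $\kk_i$. Define $J_i\colon\xx\to\kk_i$ and $Q_i\colon\kk_i\to\xx$ by
\begin{align}\label{JQ}
(J_if)_n=\begin{cases}(N+1)^{-1/p}B_n\varPsi_nf&\text{if }0\Le n\Le N,\\0&\text{otherwise},\end{cases}\qquad
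Q_ik=(N+1)^{-1/p'}\sum_{m=0}^N\varPhi_mA_mk_m.
\end{align}

\begin{lem}\label{net}
Assume that \eqref{standT} holds. Then $\|J_i\|\Le\max_n\|B_n\|$ and $\|Q_i\|\Le\max_m\|A_m\|$ for every $i$, and
\begin{align*}
\lim_i\|Q_iU_i^jJ_if-T^jf\|=0,\quad f\in\xx,\ j\in\N_0.
\end{align*}
\end{lem}
\begin{proof}
The first estimate is immediate, and the second follows from H\"older's inequality. Let $f\in F$ and $j\Le N$. By Theorem \ref{factor} and Lemma \ref{model}\,(ii),
\begin{align*}
Q_iU_i^jJ_if=\frac1{N+1}\sum_{n=0}^{N-j}\varPhi_{n+j}A_{n+j}B_n\varPsi_nf=\frac1{N+1}\sum_{n=0}^{N-j}T^j\varPhi_n\varPsi_nf.
\end{align*}
By Lemma \ref{model}\,(iii), this differs from $T^jf$ by at most $2K/N+jK\|f\|/(N+1)$ in norm.
\end{proof}

\begin{thm}\label{dilation}
Suppose $\xx$ is as in (L) or (H), $T\in\bsb(\xx)$ preserves disjointness, and $K=\sup_{n\in\N_0}\|T^n\|<\infty$. Then there are an $L^p$-space $\kk$, a positive invertible isometry $U$ of $\kk$, and operators $J\colon\xx\to\kk$ and $Q\colon\kk\to\xx$ such that $\|Q\|\|J\|\Le\gamma$ and
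\begin{align*}
T^j=QU^jJ,\quad j\in\N_0.
\end{align*}
\end{thm}
\begin{proof}
Take an ultrafilter on the set of pairs $i$ which refines the order filter, and let $\kk$ be the ultraproduct of the spaces $\kk_i$. An ultraproduct of $L^p$-spaces is, as a Banach lattice, an $L^p$-space (see \cite{hei}). Put $U(k_i)=(U_ik_i)$ and $Jf=(J_if)$. Let $Q(k_i)$ be the weak limit of $Q_ik_i$ along the ultrafilter; it exists because $\xx$ is reflexive. The claim follows from Lemma \ref{net} and the bounds in Theorem \ref{factor}.
\end{proof}

We are ready for the main result.

\begin{thm}\label{similar}
Suppose $\hh$ is a Hilbert space, $T\in\bsb(\hh)$, and $K=\sup_{n\in\N_0}\|T^n\|<\infty$. Assume that one of the following conditions holds$:$
\begin{enumerate}
\item[(a)] $\hh=L^2(\mu)$ and $T$ preserves disjointness of supports,
\item[(b)] $T^*\ww T\subseteq\ww$ for some commutative von Neumann algebra $\ww$ on $\hh$ containing $I$.
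\end{enumerate}
Then there is an invertible $R\in\bsb(\hh)$ such that
\begin{align*}
\|RTR^{-1}\|\Le1\quad\text{and}\quad\|R\|\|R^{-1}\|\Le15K^3.
\end{align*}
\end{thm}
\begin{proof}
Apply Theorem \ref{dilation} with $p=2$. Then $\kk$ is a Hilbert space and $U$ is unitary. The closed subspace $\kk_0=\{k\in\kk\colon QU^jk=0\text{ for all }j\in\N_0\}$ is invariant for $U$. Let $P$ be the orthogonal projection onto $\kk_0^\perp$ and put $R=(J^*PJ)^{1/2}$, so that $\|Rf\|=\dist(Jf,\kk_0)$. Clearly, $\|R\|\Le\|J\|$. As $f=Q(Jf-k)$ for all $k\in\kk_0$, we have $\|f\|\Le\|Q\|\|Rf\|$. Thus $R$ is invertible and $\|R^{-1}\|\Le\|Q\|$. Finally, $JTf-UJf\in\kk_0$, and so
\begin{align*}
\|RTf\|=\dist(UJf,\kk_0)\Le\dist(UJf,U\kk_0)=\|Rf\|,\quad f\in\hh.
\end{align*}
\end{proof}

\begin{cor}\label{wco}
For a bounded weighted composition operator $\cfw$ in $L^2(\mu)$ the following conditions are equivalent$:$
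\begin{enumerate}
\item[(i)] $\cfw$ is similar to a contraction,
\item[(ii)] $\cfw$ is polynomially bounded,
\item[(iii)] $\cfw$ is power bounded,
\item[(iv)] there is $K$ such that $\int_{\phi^{-n}(\varDelta)}|w_n|^2\D\mu\Le K^2\mu(\varDelta)$ for all $\varDelta\in\mathscr A$ and $n\in\N$.
\end{enumerate}
Conditions (i)--(iii) are also equivalent for bounded weighted shifts on arbitrary directed trees.
\end{cor}
\begin{proof}
The inequality in (iv) for a given $n$ means that $\|\cfw^n\|\Le K$, so (iii) and (iv) are equivalent. Von Neumann's inequality gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) follows from Theorem \ref{similar}. The last three implications hold for shifts on trees for the same reasons.
\end{proof}

\begin{rem}
Condition (b) of Theorem \ref{similar} covers the centered operators studied in \cite{pet,ppp}, that is, operators $T$ for which all $T^{*n}T^n$ and $T^mT^{*m}$ commute. Let $\ww$ be generated by the operators $T^{*n}T^n$, $n\in\N_0$, and let $T=U|T|$ be the polar decomposition. The support projection $UU^*$ of $TT^*$ commutes with $\ww$, so $W\mapsto U^*WU$ is a normal $*$-homomorphism on $\ww$. It sends $T^{*n}T^n$ to the weak limit of $(|T|+\varepsilon)^{-1}T^{*(n+1)}T^{n+1}(|T|+\varepsilon)^{-1}$ as $\varepsilon\to0^+$, which belongs to $\ww$. Hence $T^*\ww T=|T|U^*\ww U|T|\subseteq\ww$.
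\end{rem}

Since the constant in Theorem \ref{similar} depends on $K$ alone, the result passes to continuous time. For general bounded semigroups the conclusion below is false (see \cite{pac}).

\begin{cor}
Let $\{T_t\}_{t\Ge0}$ be a $C_0$-semigroup of disjointness preserving operators on $L^2(\mu)$ with $K=\sup_t\|T_t\|<\infty$. Then there is an invertible $R$ with $\|R\|\|R^{-1}\|\Le15K^3$ such that $\|RT_tR^{-1}\|\Le1$ for all $t\Ge0$.
\end{cor}
\begin{proof}
Applying Theorem \ref{similar} to $T_{1/k!}$ and rescaling, we get operators $G_k$ with $I\Le G_k\Le(15K^3)^2I$ and $T_t^*G_kT_t\Le G_k$ for all $t\in\frac1{k!}\N_0$. Let $G$ be a cluster point of $\{G_k\}$ in the weak operator topology. Then $T_t^*GT_t\Le G$ for all rational $t\Ge0$, and by strong continuity for all $t\Ge0$. Take $R=G^{1/2}$.
\end{proof}

\section{Multiplier algebras}
In this section we characterize the shifts for which the question from \cite[Problem 4.9]{bdp} has a positive answer.

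Let $\slam$ be a bounded weighted shift with positive weights on a countably infinite rooted and leafless directed tree. Denote by $|v|$ the distance of $v$ from the root. A sequence $\hat\varphi\colon\N_0\to\C$ belongs to the \emph{multiplier algebra} $\multi$ if the formula
\begin{align}\label{mult}
(\mphi f)(v)=\sum_{k=0}^{|v|}\lambda_{\paa^k(v)|v}\,\hat\varphi(k)f(\paa^k(v)),\quad v\in V,
\end{align}
defines a bounded operator on $\ell^2(V)$. With the norm $\|\mphi\|$, $\multi$ is a Banach algebra (see \cite[Theorem 4.3]{bdp}). We identify $\hat\varphi$ with the power series $\varphi(z)=\sum_k\hat\varphi(k)z^k$, and denote its Fej\'er means by
\begin{align*}
\varphi_n(z)=\sum_{k=0}^n\Big(1-\frac k{n+1}\Big)\hat\varphi(k)z^k,\quad n\in\N.
\end{align*}
By \cite[Lemma 4]{bdpp} applied to the Fej\'er kernels, we have
\begin{align}\label{fejer}
\|\varphi_n(\slam)\|\Le\|\mphi\|,\quad n\in\N,\ \hat\varphi\in\multi.
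\end{align}

\begin{thm}\label{multipliers}
Suppose $\tcal=(V,E)$ is a countably infinite rooted and leafless directed tree, and $\slam\in\bsb(\ell^2(V))$ is a weighted shift on $\tcal$ with positive weights and spectral radius $r>0$. Then the following conditions are equivalent$:$
\begin{enumerate}
\item[(i)] $H^\infty(\Dbb_r)\subseteq\multi$,
\item[(ii)] $H^\infty(\Dbb_r)=\multi$,
\item[(iii)] $K^2:=\sup\big\{r^{-2n}\sum_{v\in\dzii^{\langle n\rangle}(u)}\lambda_{u|v}^2\colon u\in V,\ n\in\N_0\big\}<\infty$,
\item[(iv)] $\slam$ is similar to an operator of norm $r$.
\end{enumerate}
Moreover, if they hold, then $\|\varphi\|_\infty\Le\|\mphi\|\Le15K^3\|\varphi\|_\infty$ for every $\varphi\in H^\infty(\Dbb_r)$.
\end{thm}
\begin{proof}
Below, $\|\cdot\|_\infty$ is the supremum norm on $\Dbb_r$. Recall that $\varphi\in H^\infty(\Dbb_r)$ if and only if $\sup_n\|\varphi_n\|_\infty<\infty$, and that this supremum is then equal to $\|\varphi\|_\infty$. For $|\zeta|=1$, multiplication by $\zeta^{|v|}$ is a unitary equivalence between $\slam$ and $\zeta\slam$. Thus the spectrum of $\slam$ contains the circle $\{|z|=r\}$, and $\|\varphi_n\|_\infty\Le\|\varphi_n(\slam)\|$. In view of \eqref{fejer}, we always have $\multi\subseteq H^\infty(\Dbb_r)$ and $\|\varphi\|_\infty\Le\|\mphi\|$. In particular, (i) and (ii) are equivalent.

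(ii)$\Rightarrow$(iii) By the open mapping theorem, there is $c$ such that $\|\mphi\|\Le c\|\varphi\|_\infty$ for all $\varphi\in H^\infty(\Dbb_r)$. Taking $\varphi(z)=z^n$, we get $\|\slam^n\|\Le cr^n$. This is (iii), by \eqref{powers}.

(iii)$\Rightarrow$(iv) By \eqref{powers}, Theorem \ref{similar} applies to $\slam/r$. It gives $R$ with $\|R\slam R^{-1}\|\Le r$ and $\|R\|\|R^{-1}\|\Le15K^3$. The norm cannot be smaller than the spectral radius $r$.

(iv)$\Rightarrow$(i) Let $\|R\slam R^{-1}\|=r$ and $\varphi\in H^\infty(\Dbb_r)$. By von Neumann's inequality, $\|\varphi_n(\slam)\|\Le\|R\|\|R^{-1}\|\|\varphi\|_\infty$ for all $n$. For $f\in\ell^2(V)$ and $v\in V$, the numbers $(\varphi_n(\slam)f)(v)$ converge to the right-hand side of \eqref{mult}. Fatou's lemma shows that $\hat\varphi\in\multi$ and $\|\mphi\|\Le\|R\|\|R^{-1}\|\|\varphi\|_\infty$. This also proves the ``moreover'' part.
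\end{proof}

\section{Two examples}
Let $S$ be a classical weighted shift whose powers are bounded by $K$. The diagonal operator $R$ with entries $\sup_k\|S^ke_n\|$ satisfies $\|RSR^{-1}\|\Le1$ and $\|R\|\|R^{-1}\|\Le K$. We show that neither the diagonal form nor the linear bound survives on trees.

\begin{exa}\label{comb}
Let $V=\N_0\times\N_0$, with edges from $(n,0)$ to $(n+1,0)$ and from $(n,j)$ to $(n,j+1)$ for all $n,j\in\N_0$. Put $\lambda_{(n,j)}=1$ for $j\Le1$ and $\lambda_{(n,j)}=\frac12$ for $j\Ge2$. Then
\begin{align*}
\|\slam^ke_{(n,0)}\|^2=1+\sum_{j=1}^k4^{1-j}\Le\frac73,\qquad\|\slam^ke_{(n,j)}\|^2=4^{-k}\quad\text{for }j\Ge1.
\end{align*}
Thus $\slam$ is power bounded and $r(\slam)=1$. By Theorem \ref{multipliers}, $\slam$ is similar to a contraction and $\multi=H^\infty(\Dbb_1)$, although $\|\slam\|=\sqrt2$.

Suppose that $Re_v=d_ve_v$ defines a bounded invertible operator with $\|R\slam R^{-1}\|\Le1$. The inequality $\|R\slam e_{(n,0)}\|\Le\|Re_{(n,0)}\|$ reads
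\begin{align*}
|d_{(n+1,0)}|^2+|d_{(n,1)}|^2\Le|d_{(n,0)}|^2,\quad n\in\N_0.
\end{align*}
Hence $\sum_n|d_{(n,1)}|^2<\infty$, which contradicts the invertibility of $R$.
\end{exa}

The second example uses the classical lower estimate for the triangular truncation (see \cite{kp}).

\begin{exa}\label{log}
Fix an integer $L\Ge2$. Let $V=\{(i,k)\in\N^2\colon i\Le L,\ k\Ge i\}$, with edges from $(i,k)$ to $(i,k+1)$, and from $(i,i)$ to $(i+1,i+1)$ for $i<L$. Put $\beta(i,k)=L$ if $k=L+i$ and $\beta(i,k)=1$ otherwise, and let $\lambda_v=(\beta(v)/\beta(\paa(v)))^{1/2}$. Then $\lambda_{u|v}^2=\beta(v)/\beta(u)$. The sum of $\beta$ over any generation is at most $2L$, so $K=\sup_n\|\slam^n\|$ satisfies $L\Le K^2\Le2L$.

Suppose that $T=R\slam R^{-1}$ is a contraction. For $i,j\in\{1,\ldots,L\}$ put
\begin{align*}
x_j=T^{L-j}Re_{(j,j)},\qquad y_i=T^{*i}(R^{-1})^*e_{(i,L+i)}.
\end{align*}
Then $\|x_j\|\Le\|R\|$, $\|y_i\|\Le\|R^{-1}\|$, and
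\begin{align*}
\langle x_j,y_i\rangle=\big\langle\slam^{L+i-j}e_{(j,j)},e_{(i,L+i)}\big\rangle=\begin{cases}\sqrt L&\text{if }i\Ge j,\\0&\text{if }i<j.\end{cases}
\end{align*}
By Hilbert's inequality, the matrix with zero diagonal and entries $1/(i-j)$ off the diagonal has norm at most $\pi$. Therefore
\begin{align*}
\pi L\|R\|\|R^{-1}\|\Ge\sum_{i\neq j}\frac{\langle x_j,y_i\rangle}{i-j}=\sqrt L\sum_{k=1}^{L-1}\frac{L-k}k\Ge L^{3/2}(\log L-1).
\end{align*}
Hence the best constant in Theorem \ref{similar} grows at least like $K\log K$. We do not know its exact order.
\end{exa}

\section{Transference}
The operators $A_m$ in Theorem \ref{factor} are positive, and this lets us carry vector-valued inequalities from the integers over to $T$. Let $S$ denote the shift $(Sx)(m)=x(m-1)$ on $\ell^p(\Z)$.

\begin{thm}\label{transference}
Suppose $1<p<\infty$, $T\in\bsb(L^p(\mu))$ preserves disjointness, and $K=\sup_{n\in\N_0}\|T^n\|<\infty$. Let $a_1,\ldots,a_s$ be complex polynomials, $\varrho$ a seminorm on $\C^s$, and $\kappa\Ge0$. If
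\begin{align*}
\big\|\varrho\big(a_1(S)x,\ldots,a_s(S)x\big)\big\|_p\Le\kappa\|x\|_p,\quad x\in\ell^p(\Z),
\end{align*}
where $\varrho$ is applied pointwise, then
\begin{align*}
\big\|\varrho\big(a_1(T)f,\ldots,a_s(T)f\big)\big\|_p\Le\gamma\kappa\|f\|_p,\quad f\in L^p(\mu).
\end{align*}
\end{thm}
\begin{proof}
We use the operators \eqref{JQ} and regard $\kk_i$ as the $L^p$-space over $\Z\times\varOmega$. Since $A_m$ is positive and $\varPhi_m$ has the form given in Lemma \ref{model}\,(i), we have the pointwise inequality
\begin{align*}
\varrho(\varPhi_mA_mg_1,\ldots,\varPhi_mA_mg_s)\Le\big|\varPhi_mA_m\varrho(g_1,\ldots,g_s)\big|,\quad g_1,\ldots,g_s\in L^p(\nu).
\end{align*}
The triangle inequality and H\"older's inequality now yield
\begin{align*}
\|\varrho(Q_ik_1,\ldots,Q_ik_s)\|_p\Le\max_m\|A_m\|\,\|\varrho(k_1,\ldots,k_s)\|_p,\quad k_1,\ldots,k_s\in\kk_i.
\end{align*}
Take $k_l=a_l(U_i)J_if$. Applying the hypothesis at each point of $\varOmega$, we get $\|\varrho(k_1,\ldots,k_s)\|_p\Le\kappa\|J_if\|_p$. By Lemma \ref{net}, $Q_ia_l(U_i)J_if$ converges to $a_l(T)f$ in norm, and the claim follows.
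\end{proof}

For a sequence $\{z_n\}_{n\in\N}\subseteq\C$ let $\mathbf v_r(z_n)$ be the supremum of $\big(\sum_l|z_{n_{l+1}}-z_{n_l}|^r\big)^{1/r}$ over all finite increasing sequences $\{n_l\}$. Mirek, Stein and Trojan proved in \cite{mst} that for $1<p<\infty$, $r>2$ and $d\in\N$ there is a constant $c_{p,r,d}$ such that
\begin{align}\label{variation}
\Big\|\mathbf v_r\Big(\frac1n\sum_{j=1}^nS^{j^d}x\Big)\Big\|_p\Le c_{p,r,d}\|x\|_p,\quad x\in\ell^p(\Z).
\end{align}

\begin{cor}
Let $T$ be as in Theorem \ref{transference}. Then the following assertions hold$:$
\begin{enumerate}
\item[(i)] Matsaev's inequality holds up to a constant, that is, $\|a(T)\|\Le\gamma\|a(S)\|$ for every polynomial $a$,
\item[(ii)] for all $r>2$, $d\in\N$ and $f\in L^p(\mu)$,
\begin{align*}
\Big\|\mathbf v_r\Big(\frac1n\sum_{j=1}^nT^{j^d}f\Big)\Big\|_p\Le\gamma\,c_{p,r,d}\|f\|_p;
\end{align*}
in particular, these averages converge almost everywhere.
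\end{enumerate}
\end{cor}
\begin{proof}
Assertion (i) is the case $s=1$ of Theorem \ref{transference}. For (ii), let $\varrho$ be the $r$-variation of a sequence of length $s$, use \eqref{variation}, and let $s\to\infty$ by monotone convergence. A sequence of finite $r$-variation is convergent.
\end{proof}

\end{document}
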